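\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\Rdb{\mathbb R}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title[Lipschitz isomorphisms between open sets]{Lipschitz isomorphisms
between open subsets of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two Banach spaces are Lipschitz isomorphic as soon as a nonempty
open subset of one is Lipschitz equivalent to an open subset of the other. No
assumption is made on the spaces. In particular, the unit ball determines the
Lipschitz structure of a Banach space, and so does the family of its
rectifiable curves. We also compare balls with spheres: two spaces isomorphic
to their hyperplanes have Lipschitz equivalent, or uniformly homeomorphic,
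unit balls exactly when the same is true of their unit spheres.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The question behind this paper is how small a piece of a Banach space can be
and still determine the whole space. In 1932, S.~Mazur and S.~Ulam \cite{MU}
showed that isometric real Banach spaces are linearly isometric. Forty years
later, P.~Mankiewicz \cite{Man} found that any open piece is enough: an
isometry between connected open subsets of two Banach spaces extends to an
affine isometry between the spaces. For embeddings, Y.~Dutrieux and G.~Lancien
\cite{DL}, building on the work of G.~Godefroy and N.J.~Kalton \cite{GK},
exhibited a compact set whose isometric presence in a Banach space forces that
of $C([0,1])$. They asked whether every Banach space is represented in this
way by its unit ball, or by a compact set.

In each of these results one gets from the piece to the whole by producing a
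linear map. This route is closed for Lipschitz isomorphisms. It is true that
$\ell_p$ and $L_p$, for $1<p<\infty$, and $c_0$ are determined by their
Lipschitz structure \cite{HM,GKL}. But I.~Aharoni and J.~Lindenstrauss
\cite{AL} constructed Lipschitz isomorphic spaces which are not linearly
isomorphic, and separable examples have appeared in the recent preprints
\cite{O,T}. Lipschitz isomorphism is therefore an equivalence relation in its
own right, and one may wonder whether it can still be detected on a small
ball. Our main result says that it can: \emph{if a nonempty open subset of a
Banach space $X$ is Lipschitz equivalent to an open subset of a Banach space
$Y$, then $X$ and $Y$ are Lipschitz isomorphic.} Thus an arbitrarily small
ball, known up to Lipschitz equivalence, determines the Lipschitz, the uniform
and the large scale geometry of the space.

The method comes from geometric topology. It is the infinite repetition
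argument of B.~Mazur \cite{Maz}, in a form close to those of M.~Brown
\cite{Br} for increasing unions of cells and of K.W.~Kwun \cite{Kw} for open
cones. For bi-Lipschitz maps of $\Rdb^n$, arguments of this kind give the
Schoenflies and extension theorems of J.~Luukkainen and J.~V\"ais\"al\"a
\cite{LV} and of D.B.~Gauld and J.~V\"ais\"al\"a \cite{GV}. The idea is theirs.
What we add is that it can be carried out between two different Banach spaces,
with no compactness, no map given in advance between the whole spaces, and
constants that do not depend on the spaces. The resulting proof is elementary.

Section 2 contains the construction which links a local homeomorphism to one
of its dilates. The main theorem is proved in section 3, together with its
counterpart for uniform homeomorphisms. We deduce that much weaker looking
conditions already imply Lipschitz isomorphism. It suffices to have a
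bijection which is bi-Lipschitz on each compact set, or which preserves
rectifiable curves, or a Lipschitz quotient map with countable fibers. The
last section deals with balls and spheres. There we show that spaces with
Lipschitz equivalent unit balls are Lipschitz isomorphic, and that, for spaces
isomorphic to their hyperplanes, the classifications of balls and of spheres
coincide in both the Lipschitz and the uniform category.

Let us also say what is not achieved. Our arguments need maps with open range,
so they do not answer the questions of \cite{DL} on isometric embeddings. They
produce no linear map either, and they leave open the main remaining problem
of the subject, whether Lipschitz isomorphic separable reflexive spaces are
linearly isomorphic.

\section{Preliminary results}\label{Preliminary}

All Banach spaces are real and nonzero. We write $B_X$ for the closed unit
ball of $X$, $S_X$ for its unit sphere and $B_X(r)$ for the open ball of
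center $0$ and radius $r$. The Lipschitz constant of a map $f$ is denoted by
$\Lip(f)$. A bijection $f$ between metric spaces is a \emph{uniform
homeomorphism} if $f$ and $f^{-1}$ are uniformly continuous, and it is
\emph{$L$-bi-Lipschitz}, where $L\ge 1$, if $f$ and $f^{-1}$ are
$L$-Lipschitz. In the latter case the metric spaces are said to be
\emph{Lipschitz equivalent}, or \emph{Lipschitz isomorphic} when they are
Banach spaces. Subsets of a Banach space always carry the distance given by
the norm. We refer to \cite{BL} for background.

Two elementary facts will be used. First, if a map defined on a Banach space
is $M$-Lipschitz on a neighborhood of each point, then it is $M$-Lipschitz, as
one sees by subdividing segments. Second, nonzero vectors $x,y$ satisfy
\begin{equation}\label{normalize}
\Big\|\frac{x}{\|x\|}-\frac{y}{\|y\|}\Big\|\le
\frac{2\|x-y\|}{\max(\|x\|,\|y\|)}\cdot
\end{equation}

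Our first lemma cuts off a dilation outside a ball.

\begin{Lem}\label{radial}
Let $X$ be a Banach space, $s>0$ and $\lambda\ge 1$. There is a bijection
$R:X\to X$ with $\Lip(R)\le 3\lambda$ and $\Lip(R^{-1})\le 6$ such that
$$R(x)=\lambda x\ \text{ if }\|x\|\le s\qquad\text{and}\qquad
R(x)=x\ \text{ if }\|x\|\ge 2\lambda s.$$
\end{Lem}

\begin{proof}
Given a Lipschitz function $\varphi:[0,\infty)\to[0,\infty)$ with
$\varphi(0)=0$, set $R_\varphi(0)=0$ and $R_\varphi(x)=\varphi(\|x\|)x/\|x\|$
for $x\neq 0$. By (\ref{normalize}), we have for $x,y\neq 0$
\begin{align*}
\|R_\varphi(x)-R_\varphi(y)\|&\le \big|\varphi(\|x\|)-\varphi(\|y\|)\big|
+\varphi(\|y\|)\,\frac{2\|x-y\|}{\|y\|}\\
&\le 3\Lip(\varphi)\|x-y\|,
\end{align*}
and the final estimate is obvious if $x$ or $y$ is $0$. Now let
$\psi(t)=\lambda t$ on $[0,s]$, $\psi(t)=t$ on $[2\lambda s,\infty)$, and let
$\psi$ be affine on $[s,2\lambda s]$. The three slopes of $\psi$ are
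$\lambda$, $\lambda/(2\lambda-1)$ and $1$, and they lie in $[1/2,\lambda]$.
Hence $R=R_\psi$, whose inverse is $R_{\psi^{-1}}$, has the required
properties.
\end{proof}

The second lemma uses a local homeomorphism to carry a homeomorphism of $Y$
over to $X$.

\begin{Lem}\label{transfer}
Let $f:U\to V$ be a uniform homeomorphism between open subsets of Banach
spaces $X$ and $Y$. Let $C\subset V$ be closed in $Y$, put $K=f^{-1}(C)$, and
let $P$ be a uniform homeomorphism of $Y$ which fixes every point of
$Y\setminus C$. Then the formulas
$$H=f^{-1}\circ P\circ f\ \text{ on }U,\qquad H=Id\ \text{ on }X\setminus K$$
define a uniform homeomorphism $H$ of $X$. If $f$ is $L$-bi-Lipschitz, then
$$\Lip(H)\le\max\big(1,L^2\Lip(P)\big),\quad
\Lip(H^{-1})\le\max\big(1,L^2\Lip(P^{-1})\big).$$
\end{Lem}

\begin{proof}
The bijection $P$ fixes every point outside $V$, so $P(V)=V$. The two formulas
agree on $U\setminus K$. Thus $H$ is well defined, and the same construction
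applied to $P^{-1}$ gives its inverse. It is therefore enough to estimate $H$.

The set $K$ is closed in $X$. Indeed, the image under $f$ of a Cauchy sequence
of $K$ is a Cauchy sequence, which converges in $C$, and $f^{-1}$ is
continuous. Now let $x,x'\in X$. If both points are in $U$, or both are in
$X\setminus K$, one of the two formulas gives the desired estimate. Otherwise
we may assume that $x\in K$ and $x'\notin U$. The segment $[x,x']$ is connected
and meets the disjoint closed sets $K$ and $X\setminus U$, so it contains a
point $z$ of $U\setminus K$. Then
$$\|H(x)-H(x')\|\le \|H(x)-H(z)\|+\|z-x'\|.$$
Since $x,z\in U$ and $\|x-z\|+\|z-x'\|=\|x-x'\|$, this gives both the uniform
continuity and the Lipschitz estimate.
\end{proof}

If $g$ maps a subset $A$ of a Banach space into a Banach space and $t>0$, we
define the \emph{dilate} $g^{(t)}$ on $tA$ by
$$g^{(t)}(x)=t\,g(x/t).$$
Dilation respects compositions and inverses, and it does not change Lipschitz
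constants. The key statement of this section is that a local homeomorphism
agrees near $0$ with one of its dilates, after a change of variable supported
well inside the domain of that dilate.

\begin{Prop}\label{step}
Let $f:U\to V$ be a uniform homeomorphism between open neighborhoods of $0$ in
Banach spaces $X$ and $Y$, with $f(0)=0$. There exist $a>0$, $\lambda\ge 4$
and a uniform homeomorphism $\Phi$ of $X$ such that $B_X(a)\subset U$ and
\begin{enumerate}
\item[(i)] $\Phi(x)=x$ whenever $\|x\|>\lambda a/2$;
\item[(ii)] $\Phi(x)\in\lambda U$ and $f^{(\lambda)}(\Phi(x))=f(x)$ whenever
$\|x\|<a$.
\end{enumerate}
If $f$ is $L$-bi-Lipschitz, then $\Phi$ can be taken $72L^4$-bi-Lipschitz.
\end{Prop}

\begin{proof}
Choose $r>0$ so small that $C=2rB_Y$ is contained in $V$ and $K=f^{-1}(C)$ is
bounded. Then choose $a>0$ such that
\begin{equation}\label{choicea}
B_X(a)\subset U\quad\text{and}\quad f(B_X(a))\subset B_Y(r).
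\end{equation}
Finally, choose $\lambda\ge 4$ so large that
\begin{equation}\label{choicelambda}
K\subset \frac{\lambda a}{2}B_X\quad\text{and}\quad
f^{-1}\big(B_Y(r/\lambda)\big)\subset B_X(a/4).
\end{equation}
When $f$ is $L$-bi-Lipschitz, we take $r$ so small that in addition
$B_X(r/L)\subset U$, and we set $a=r/L$ and $\lambda=4L^2$. These values
satisfy (\ref{choicea}) and (\ref{choicelambda}), because $\lambda a/2=2Lr$
and $Lr/\lambda=a/4$.

Apply Lemma \ref{radial} in $Y$ with $s=r/\lambda$, and let $P$ be the inverse
of the map obtained. Then $P$ fixes every point outside $C$, and
$P(y)=y/\lambda$ for $\|y\|\le r$. Let $H$ be the homeomorphism of $X$
associated with $P$ by Lemma \ref{transfer}. Apply Lemma \ref{radial} again,
this time in $X$ with $s=a/4$, to get a map $R$, and put
$$\Phi=R\circ H.$$

If $\|x\|>\lambda a/2$, then $x\notin K$, so $x$ is fixed by $H$ as well as by
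$R$. This proves (i). If $\|x\|<a$, then (\ref{choicea}) gives
$H(x)=f^{-1}(f(x)/\lambda)$, and this point belongs to $B_X(a/4)$ by
(\ref{choicelambda}). Hence
$$\Phi(x)=\lambda f^{-1}\big(f(x)/\lambda\big),$$
which proves (ii). In the bi-Lipschitz case, the two lemmas yield
$$\Lip(\Phi)\le 3\lambda\cdot 6L^2=72L^4\quad\text{and}\quad
\Lip(\Phi^{-1})\le 3\lambda L^2\cdot 6=72L^4.$$
\end{proof}

\section{From open sets to the whole space}\label{main}

We can now prove our main result.

\begin{Thm}\label{global}
Let $X$ and $Y$ be Banach spaces, let $f:U\to V$ be a bijection between open
sets $U\subset X$ and $V\subset Y$, and let $x_0\in U$.
\begin{enumerate}
\item[(a)] If $f$ is $L$-bi-Lipschitz, then there is a $72L^5$-bi-Lipschitz
map $F$ from $X$ onto $Y$ which coincides with $f$ near $x_0$.
\item[(b)] If $f$ is a uniform homeomorphism, then there is a bijection $F$
from $X$ onto $Y$ which coincides with $f$ near $x_0$ and such that $F$ and
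$F^{-1}$ are uniformly continuous on bounded sets.
\end{enumerate}
\end{Thm}

\begin{proof}
After translations we may assume that $x_0=0$ and $f(0)=0$. Let $a$, $\lambda$
and $\Phi$ be given by Proposition \ref{step}. For $n\ge 0$, set
$$a_n=\lambda^na,\qquad f_n=f^{(\lambda^n)},\qquad \Phi_n=\Phi^{(\lambda^n)}.$$
Then $f_n$ restricts to a uniform homeomorphism from $B_X(a_n)$ onto the open
set $V_n=\lambda^nf(B_X(a))$. Dilating (i) and (ii), we obtain
\begin{equation}\label{support}
\Phi_n(x)=x\quad\text{if }\|x\|>a_{n+1}/2
\end{equation}
and
\begin{equation}\label{telescope}
f_{n+1}\circ\Phi_n=f_n\quad\text{on }B_X(a_n).
\end{equation}

For $k<n$, the bijection $\Phi_k$ fixes every point outside $B_X(a_n)$ by
(\ref{support}), so it maps this ball onto itself. We may thus define a
uniform homeomorphism $F_n$ from $B_X(a_n)$ onto $V_n$ by $F_0=f$ and
$$F_n=f_n\circ\Phi_{n-1}\circ\dots\circ\Phi_1\circ\Phi_0\qquad (n\ge 1).$$
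By (\ref{telescope}), $F_{n+1}$ extends $F_n$. Let $F:X\to Y$ be the common
extension of these maps. It is injective and coincides with $f$ on $B_X(a)$.
Every bounded subset of $X$ lies in some $B_X(a_n)$. Since $V_0$ is a
neighborhood of $0$, every bounded subset of $Y$ lies in some $V_n$. Hence $F$
is onto, and $F$ and $F^{-1}$ are uniformly continuous on bounded sets. This
proves (b).

Assume now that $f$ is $L$-bi-Lipschitz and put $M=72L^5$. We must see that
the constants of the maps $\Phi_k$ do not accumulate. The open sets
$$A_0=B_X(a_1),\qquad A_n=\{x\in X\;;\; a_n/2<\|x\|<a_{n+1}\}\quad(n\ge 1)$$
cover $X$. By (\ref{support}), every point of $A_n$ is fixed by
$\Phi_0,\dots,\Phi_{n-1}$. Therefore
$$F=F_{n+1}=f_{n+1}\circ\Phi_n\quad\text{on }A_n.$$
The map $f_{n+1}$ is $L$-bi-Lipschitz and $\Phi_n$ is $72L^4$-bi-Lipschitz. So
$F$ is $M$-Lipschitz on $A_n$ and $F^{-1}$ is $M$-Lipschitz on $F(A_n)$. As
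$F$ is a homeomorphism from $X$ onto $Y$, the sets $F(A_n)$ form an open cover
of $Y$. Thus $F$ and $F^{-1}$ are $M$-Lipschitz near each point, and hence
$M$-Lipschitz.
\end{proof}

It follows that the uniformity of the constants in the definition of a
Lipschitz isomorphism has no effect on the classification. By a
\emph{rectifiable curve} we mean a continuous map of bounded variation defined
on a compact interval.

\begin{Cor}\label{curves}
For Banach spaces $X$ and $Y$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ and $Y$ are Lipschitz isomorphic.
\item[(ii)] There is a bijection $f:X\to Y$ such that $f$ and $f^{-1}$ are
Lipschitz on each compact set, with constants depending on the set.
\item[(iii)] There is a bijection $f:X\to Y$ such that $f$ and $f^{-1}$ carry
rectifiable curves to rectifiable curves.
\end{enumerate}
\end{Cor}

\begin{proof}
Clearly (i) implies (ii) and (ii) implies (iii). Assume (iii). We recall the
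standard argument showing that $f$ is Lipschitz near each point $x\in X$. If
it is not, there are distinct points $x_n,x_n'$ within distance $2^{-n}$ of
$x$ such that $\|f(x_n)-f(x_n')\|\ge 2^n\|x_n-x_n'\|$. Let $k_n$ be the least
integer with $k_n\|x_n-x_n'\|\ge 2^{-n}$, so that
$k_n\|x_n-x_n'\|\le 3\cdot2^{-n}$. Consider the path which, for
$n=1,2,\dots$ in turn, makes $k_n$ round trips along $[x_n,x_n']$ and then
goes straight from $x_n$ to $x_{n+1}$. Its length is finite. Parametrized by
arc length and completed by its endpoint $x$, it is a rectifiable curve. But
the variation of its image is at least
$\sum_n k_n2^n\|x_n-x_n'\|=\infty$, a contradiction.

The same applies to $f^{-1}$. So $f$ is a homeomorphism which is bi-Lipschitz
on some open ball, and Theorem \ref{global} gives (i).
\end{proof}

With the help of Baire's theorem, one may even work at one point and in one
direction at a time. Let us say that a map $g$ defined on an open set
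$U\subset X$ has \emph{finite slopes} if
$$\forall x\in U\ \ \forall h\in X\qquad
\limsup_{t\to 0^+}\frac{\|g(x+th)-g(x)\|}{t}<\infty.$$

\begin{Cor}\label{slopes}
Let $f$ be a homeomorphism between nonempty open subsets of Banach spaces $X$
and $Y$. If $f$ and $f^{-1}$ have finite slopes, then $X$ and $Y$ are
Lipschitz isomorphic.
\end{Cor}

\begin{proof}
Pick a closed ball $B$ of positive radius and $\delta>0$ such that
$B+\delta B_X$ lies in the domain of $f$. The sets
$$E_n=\big\{(x,h)\in B\times B_X\;;\;\|f(x+th)-f(x)\|\le nt
\text{ for }0\le t\le\delta/n\big\}$$
are closed and cover $B\times B_X$. By Baire's theorem, some $E_n$ contains
$(x_0+B_X(\eps))\times(h_0+B_X(\eps))$ for suitable $x_0$, $h_0$ and $\eps>0$.
Let $W=x_0+B_X(\eta)$, where $\eta=\min(\eps,\eps\delta/(4n))$. For distinct
$x,x'\in W$, put
$$t=\frac{2\|x-x'\|}{\eps}\le\frac{\delta}{n}\qquad\text{and}\qquad
h'=h_0+\frac{x-x'}{t}\cdot$$
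Then $(x,h_0)$ and $(x',h')$ belong to $E_n$, and $x+th_0=x'+th'$. Hence
$\|f(x)-f(x')\|\le 2nt=4n\|x-x'\|/\eps$, and $f$ is Lipschitz on $W$.

Applying this argument to the restriction of $f^{-1}$ to the open set $f(W)$,
we get an open ball $W'\subset f(W)$ on which $f^{-1}$ is Lipschitz. Theorem
\ref{global} now applies to $f:f^{-1}(W')\to W'$.
\end{proof}

The assumptions on $f^{-1}$ cannot be omitted in these two corollaries. The
Mazur map $(t_k)\mapsto(t_k|t_k|)$ is a homeomorphism from $\ell_2$ onto
$\ell_1$ which is Lipschitz on bounded sets and restricts to a uniform
homeomorphism between the open unit balls. Yet $\ell_1$ and $\ell_2$ are not
even uniformly homeomorphic (see \cite[Chapters 9 and 10]{BL}). This example
also shows that the restriction to bounded sets is necessary in part (b) of
Theorem \ref{global}.

On the other hand, injectivity can be relaxed. Following \cite{BJLPS}, a
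Lipschitz map $f:X\to Y$ is a \emph{Lipschitz quotient map} if there is $c>0$
such that $f(x+rB_X)\supset f(x)+crB_Y$ for all $x\in X$ and $r>0$.

\begin{Cor}\label{quotient}
If there is a Lipschitz quotient map $f$ from a Banach space $X$ onto a Banach
space $Y$ whose fibers are at most countable, then $X$ and $Y$ are Lipschitz
isomorphic.
\end{Cor}

\begin{proof}
We first check, by the classical argument for countable-to-one open maps, that
$f$ is injective on some open ball. Suppose it is not. We construct nonempty
open sets $W_s$, indexed by the finite sequences $s$ of $0$'s and $1$'s and
starting from $W_\emptyset=X$, with the following properties. The closures of
$W_{s0}$ and $W_{s1}$ are disjoint and contained in $W_s$. For $n\ge1$, all
the sets $W_s$ with $s$ of length $n$ have diameter at most $2^{-n}$ and have
the same image under $f$.

Assume level $n$ is constructed and let $O$ be the common image, which is
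open. We treat the sequences $s$ of length $n$ one after the other. The
nonempty open set $W_s\cap f^{-1}(O)$ contains two distinct points with the
same image. Surround them by open balls of diameter at most $2^{-n-1}$ whose
closures are disjoint and lie in that set. Then replace $O$ by the
intersection of the images of these two balls, which is a nonempty open subset
of $O$. When every $s$ has been treated, we obtain level $n+1$ by intersecting
all the chosen balls with $f^{-1}(O)$.

Each infinite sequence of $0$'s and $1$'s now determines a point of $X$, and
these points are distinct. Their images are within $2^{-n}\Lip(f)$ of each
other for every $n$. So $f$ has an uncountable fiber, a contradiction.

Let then $f$ be injective on $x_0+B_X(\rho)$, and choose $r>0$ with
$r+2r\Lip(f)/c<\rho$. Given $x,x'\in x_0+B_X(r)$, there is $x''$ such that
$f(x'')=f(x')$ and $\|x''-x\|\le\|f(x')-f(x)\|/c$. Then $\|x''-x_0\|<\rho$, so
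$x''=x'$. Thus $f$ is bi-Lipschitz from $x_0+B_X(r)$ onto its image, which is
open, and we conclude by Theorem \ref{global}.
\end{proof}

\section{Unit balls and unit spheres}\label{balls}

In this section we ask what can be read from the unit ball or the unit sphere
of a Banach space. For the ball the answer is now immediate. Note that a
homeomorphism between closed balls is not assumed to preserve their
boundaries.

\begin{Thm}\label{ball}
Let $X$ and $Y$ be Banach spaces. If there is an $L$-bi-Lipschitz map from
$B_X$ onto $B_Y$, then there is a $72L^5$-bi-Lipschitz map from $X$ onto $Y$.
\end{Thm}

\begin{proof}
Let $f:B_X\to B_Y$ be any homeomorphism. The sets $B_X(1)$ and
$f^{-1}(B_Y(1))$ are relatively open and dense in $B_X$. So their intersection
$U$ is nonempty, and it is open in $X$. Its image $f(U)$ is relatively open in
$B_Y$ and contained in $B_Y(1)$, hence open in $Y$. It remains to apply
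Theorem \ref{global} to $f:U\to f(U)$.
\end{proof}

The sphere is governed by the hyperplanes of the space. To see this we use
stereographic projection. The idea of trading balls and spheres for unbounded
sets was already used by R.~Nahum \cite{N} and D.~Ives \cite{I}, who compared
the ball and the sphere of one and the same space.

\begin{Prop}\label{sphere}
Let $X_0$ and $Y_0$ be closed hyperplanes of Banach spaces $X$ and $Y$ of
dimension at least $2$. Then $S_X$ and $S_Y$ are Lipschitz equivalent
(respectively, uniformly homeomorphic) if and only if some nonempty open
subsets of $X_0$ and $Y_0$ are Lipschitz equivalent (respectively, uniformly
homeomorphic).
\end{Prop}

\begin{proof}
By (\ref{normalize}), a linear isomorphism $T$ induces a bi-Lipschitz map
$x\mapsto Tx/\|Tx\|$ between unit spheres. So we may assume that
$X=X_0\oplus_2\Rdb$ and $Y=Y_0\oplus_2\Rdb$. We use the following notation in
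both spaces. Let $p=(0,1)$ and, for $h$ in the hyperplane,
$$\sigma(h)=\frac{(2h,\|h\|^2-1)}{\|h\|^2+1}\cdot$$
Then $\sigma$ is a homeomorphism from $X_0$ onto $S_X\setminus\{p\}$. It is
Lipschitz on bounded sets, and $\sigma(h)\to p$ if and only if
$\|h\|\to\infty$. Its inverse $(u,t)\mapsto u/(1-t)$ is bounded and Lipschitz
on each of the sets
$$S_c=\{(u,t)\in S_X\;;\;t\le c\},\qquad c<1.$$

Suppose that $g:S_X\to S_Y$ is bi-Lipschitz, or a uniform homeomorphism. Pick
$h\in X_0$ with $g(\sigma(h))\neq p$. The restriction of
$\sigma^{-1}\circ g\circ\sigma$ to a small open ball around $h$ is a map of
the same kind onto an open subset of $Y_0$.

Conversely, let $F:X_0\to Y_0$ be given by the relevant part of Theorem
\ref{global}. After a translation we have $F(0)=0$. Define a bijection
$g:S_X\to S_Y$ by
$$g(p)=p,\qquad g=\sigma\circ F\circ\sigma^{-1}\ \text{ on }S_X\setminus\{p\}.$$
As $g^{-1}$ is obtained from $F^{-1}$ in the same way, we need only study $g$.

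In the uniform case, $F$ and $F^{-1}$ are uniformly continuous on balls, hence
bounded on bounded sets. It follows that $g$ is uniformly continuous on each
$S_c$ and continuous at $p$. Given $\eps>0$, we can thus choose $c<1$ such
that $g(S_X\setminus S_c)$ has diameter less than $\eps$. Two points of $S_X$
at distance less than $(1-c)/2$ either both lie in $S_{(1+c)/2}$ or both lie
outside $S_c$. So $g$ is uniformly continuous.

Assume now that $F$ is $M$-bi-Lipschitz. Then $g$ is Lipschitz on $S_{1/2}$.
To treat a neighborhood of $p$, we introduce the inversion $I(h)=h/\|h\|^2$.
For $0<\|h'\|\le\|h\|$, we have
\begin{equation}\label{inversion}
\|I(h)-I(h')\|\le\frac{\|h-h'\|}{\|h\|^2}
+\frac{\|h\|^2-\|h'\|^2}{\|h\|^2\|h'\|}\le\frac{3\|h-h'\|}{\|h\|\,\|h'\|}\cdot
\end{equation}
Let $G(0)=0$ and $G=I\circ F\circ I$ on $X_0\setminus\{0\}$. Since
$\|F(I(h))\|\ge 1/(M\|h\|)$, we have $\|G(h)\|\le M\|h\|$, and two
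applications of (\ref{inversion}) give, for $h,h'\neq0$,
$$\|G(h)-G(h')\|\le 3M^2\|h\|\,\|h'\|\cdot M\|I(h)-I(h')\|\le 9M^3\|h-h'\|.$$
So $G$ is Lipschitz. The isometry $\tau(u,t)=(u,-t)$ satisfies
$\tau\circ\sigma=\sigma\circ I$ away from $0$, and $\tau(\sigma(0))=p$.
Therefore
$$\tau\circ g\circ\tau=\sigma\circ G\circ\sigma^{-1}\quad\text{on }
S_X\setminus\{p\},$$
and $g$ is Lipschitz on $\tau(S_{1/2})$ too. Finally, two points of $S_X$
which lie neither both in $S_{1/2}$ nor both in $\tau(S_{1/2})$ are at
distance at least $1$, while their images are at distance at most $2$. Hence
$g$ is Lipschitz.
\end{proof}

For spaces isomorphic to their hyperplanes, such as the infinite dimensional
spaces $c_0$, $\ell_p$, $L_p$ and $C([0,1])$, all these classifications merge.

\begin{Cor}\label{all}
Let $X$ and $Y$ be Banach spaces, each of which is Lipschitz isomorphic to its
closed hyperplanes. The following are equivalent.
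\begin{enumerate}
\item[(i)] Some nonempty open subsets of $X$ and $Y$ are Lipschitz equivalent.
\item[(ii)] $S_X$ and $S_Y$ are Lipschitz equivalent.
\item[(iii)] $B_X$ and $B_Y$ are Lipschitz equivalent.
\item[(iv)] $X$ and $Y$ are Lipschitz isomorphic.
\end{enumerate}
Conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} remain equivalent to each other
when ``Lipschitz equivalent'' is replaced by ``uniformly homeomorphic''.
\end{Cor}

\begin{proof}
We argue in both categories at once. By assumption, (i) passes to the
hyperplanes, so it implies (ii) by Proposition \ref{sphere}. The proof of
Theorem \ref{ball} shows that (iii) implies (i).

To get (iii) from (ii), we use the usual homogeneous extension. Let
$g:S_X\to S_Y$ have modulus of continuity $\omega$, and set $\tilde g(0)=0$
and $\tilde g(x)=\|x\|\,g(x/\|x\|)$. If $0<\|y\|\le\|x\|\le 1$ and
$d=\|x-y\|$, then (\ref{normalize}) gives
$$\|\tilde g(x)-\tilde g(y)\|\le d+\|x\|\,\omega(2d/\|x\|).$$
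If $g$ is Lipschitz, this is at most $(1+2\Lip(g))d$. In general it is at most
$d+2\sqrt d+\omega(2\sqrt d)$, as one sees by comparing $\|x\|$ with
$\sqrt d$. The case $y=0$ is trivial, and the inverse of $\tilde g$ is the
homogeneous extension of $g^{-1}$. This proves (iii).

In the Lipschitz category, (i) and (iv) are equivalent by Theorem
\ref{global}.
\end{proof}

\noindent {\bf Questions.} We do not know the answers to the following.

(1) Are the closed hyperplanes of two Lipschitz isomorphic Banach spaces
always Lipschitz isomorphic? By Theorem \ref{global} and Proposition
\ref{sphere}, this amounts to asking whether the Lipschitz part of Corollary
\ref{all} holds for all Banach spaces.

(2) If $B_X$ is Lipschitz equivalent to a subset of a Banach space $Y$, must
$X$ be Lipschitz equivalent to a subset of $Y$?

\end{document}
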